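\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
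\newcommand{\sF}{\mathscr F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\upi}{\underline{\Pi}}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}

\begin{document}

\title{Pfaffians, multiple wall-crossing and $p$-adic Artin formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the algebraic $p$-adic $L$-functions of $T\otimes W\otimes W^*$ decompose, where $T$ is a family of symplectic Galois representations of any rank and $W$ is an ordinary family of rank two. For $\GSp_4\times\GL_2\times\GL_2$, this removes all five non-vanishing and parity hypotheses from the double wall-crossing theorem of B\"uy\"ukboduk, Rivero and Sakamoto. For their choice of signs, the answer is the square of a $2\times2$ regulator, with no correction factor. When $k$ walls are crossed, it is the square of a sum of $2^{k-1}$ products. These identities come from a description of the Selmer complex itself, and the coefficient ring need not be normal or reduced. Over a normal domain we also dispense with all residual and Tamagawa conditions.
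\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $p$-adic $L$-function that Bertolini, Darmon and Prasanna \cite{BDP} attach to a newform $f$ and a family of CM forms $g$ is defined by interpolation in the range where $g$ has the larger weight. On the other side of the wall where the two weights meet, the root number is $-1$, and they prove a formula of the shape
\[
L_p^{\rm BDP}(f\times g)\ \doteq\ \log\,(\text{a generalised Heegner cycle}).
\]
The reciprocity laws of \cite{DR,BSV} give formulae of the same shape for triple products and diagonal cycles. Lai \cite{Lai} has placed such results in a general framework, under the name of \emph{wall-crossing}.

\subsection{Applications to Artin formalism}
Suppose that a family of motives splits along a locus which misses the interpolation range of its $p$-adic $L$-function. Interpolation then says nothing about how that function decomposes. B\"uy\"ukboduk and Sakamoto \cite{BS} used wall-crossing to predict the answer for $f\times g\times g^c$; see \cite{BC,BCPV} for progress on their conjecture. They also proved its algebraic analogue, in terms of their \emph{modules of leading terms} $\delta(-,-)$ of Selmer complexes.

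B\"uy\"ukboduk, Rivero and Sakamoto \cite{BRS} took up the case of Hida families $\upi\times\usig\times\usig^c$ on $\GSp_4\times\GL_2\times\GL_2$. Here the Galois representation $T_3$ of rank $16$ splits as $T\oplus M$, with summands of ranks $4$ and $12$. Each of the regions (a)--(f) of \cite{LZ} gives a local condition $\Delta_a,\dots,\Delta_f$ on $T_3$, and by projection one on $M$. Region (a) is two walls away from the classical points of the splitting locus. For this region, \cite[Theorem 5.13]{BRS} states that
\begin{equation}\label{eq:BRS}
\delta(T_3,\Delta_a)=S(M,\upi)\cdot\Log_c\delta(M,\Delta_b)\cdot\Log_c\delta(T,\sF^1),
\end{equation}
where $\sF^\bullet$ is the ordinary flag of $T$, provided that
\begin{equation}\label{eq:five}
\delta(T,\sF^1)\neq0,\quad \delta(M,\Delta_b)\neq0,\quad \delta(T,\sF^2)=0,\quad \delta(M,\Delta_c)=0,\quad \delta(T_3,\Delta_a)\neq0 .
\end{equation}
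It is also assumed there that the coefficient ring is normal, that $T$ is residually irreducible and non-anomalous, and that the Tamagawa factors are trivial. The correction factor $S(M,\upi)$ lies in the field of fractions and involves both summands. For Yoshida lifts \eqref{eq:five} fails, and a different formula is proved in op.\ cit.

\subsection{This paper}
We prove one formula which needs none of the hypotheses \eqref{eq:five}, has no correction factor, and covers generic and Yoshida families alike. It holds for every region, for $T$ of any rank, and over any number field.

\subsection{The setting of this paper}\label{ss:setting}
Let $p$ be an odd prime. Let $(R,\fm)$ be a complete Noetherian local ring with finite residue field $\FF$ of characteristic $p$; a bar denotes reduction modulo $\fm$. Let $K$ be a number field, $\Sigma$ a finite set of finite places containing those above $p$, and $G$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$ and $\infty$. We write $G_v\supset I_v$ for the local Galois and inertia groups.

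A \emph{symplectic representation} is a finite free $R$-module $X$ with a continuous $G$-action and a perfect alternating equivariant pairing $X\times X\to R(1)$. A \emph{Lagrangian} is an isotropic direct summand of half the rank. We fix a symplectic representation $T$ of rank $2n$, and a free representation $W$ of rank two which has a $G_v$-stable direct summand $W_v^+$ of rank one for each $v\mid p$. Put
\[
M:=T\otimes\ad^0W,\qquad T_3:=T\otimes\End(W)=T\oplus M .
\]
In \cite{BRS} one has $K=\QQ$ and $n=2$, and $T$, $M$, $T_3$ are denoted by $T_{\upi}^\dagger$, $M_3^\dagger$, $T_3^\dagger$.

\subsection{An overview}

\subsubsection{Two walls}
Take $K=\QQ$ and $n=2$, with $T$ ordinary and non-anomalous. Assume that $\overline{T}_3$ has no $G$-invariants and that the Tamagawa factors are trivial. The ring $R$ is arbitrary. The Selmer groups of $(T,\sF^2)$ and $(M,\Delta_c)$ both map to $H^1(G_p,\sF^2T)$. This module is free of rank two, and $\Log_c$ is one of two coordinates $\Log',\Log_c$ on it.

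Suppose that both Selmer groups have odd parity, as they do under \eqref{eq:five}. We construct Selmer classes $z_T$ and $z_M$, each depending only on its own summand, such that
\[
\delta(T,\sF^1)=R\cdot\Log_c(z_T)\,z_T,\qquad \delta(M,\Delta_b)=R\cdot\Log_c(z_M)\,z_M,
\]
\begin{equation}\label{eq:reg}
\delta(T_3,\Delta_a)=R\cdot\det\begin{pmatrix}\Log'(z_T)&\Log_c(z_T)\\ \Log'(z_M)&\Log_c(z_M)\end{pmatrix}^{2}.
\end{equation}
This is part of Theorem~\ref{thm:double}, which also settles the other parities. Formula \eqref{eq:BRS} follows, and $S(M,\upi)$ turns out to be what is left after dividing this squared determinant by $\Log_c(z_T)^2\Log_c(z_M)^2$.

\subsubsection{Any number of walls}
Our main result is Theorem~\ref{thm:main}, which Corollary~\ref{cor:regions} applies to $T_3$. A local condition $F$ on $T_3$ of Gan--Gross--Prasad type has a number $k\geq 0$ of walls; for the analogue of region (a) it is $n[K:\QQ]$. We attach an alternating matrix to each of $T$ and $M$, and show that the Selmer complex of $T_3$ is obtained by gluing them along a $k\times k$ block. Taking Pfaffians gives
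\begin{equation}\label{eq:general}
\delta(T_3,F)=R\cdot\Big(\sum_{I\subset\{1,\dots,k\}}(-1)^{\|I\|}\,s_I(T)\,s_{I^c}(M)\Big)^2,\qquad \|I\|:=\sum_{i\in I}i .
\end{equation}
Here $s_I(X)$ is a square root of the algebraic $p$-adic $L$-function of $X$ for a self-dual local condition indexed by $I$. It vanishes unless $|I|$ has a certain parity, so for $k\ge1$ there are $2^{k-1}$ terms. When parity forces \eqref{eq:general} to vanish, we obtain a decomposition of a distinguished Selmer class instead.

\subsubsection{The remaining hypotheses}
For a normal domain $R$, Theorem~\ref{thm:normal} proves a version of \eqref{eq:general} assuming only that $H^0(G,T_3)=0$. This allows anomalous primes, non-trivial Tamagawa factors and arbitrary residual representations. In \S\ref{sec:endo} we treat any number of summands and general self-dual Greenberg conditions, and recover the formula of \cite{BRS} for Yoshida lifts.

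\subsubsection{What is not proved}
All our results are algebraic. The analytic Conjectures 2.9 and 2.10 of \cite{BRS} are not proved here. We do not show that $z_T$ and $z_M$ come from cycles, that the regulator in \eqref{eq:reg} is non-zero, or that Selmer parities agree with root numbers.

\subsection{Related work}
The closest earlier statement is \cite[Proposition 5.23]{BRS}. Under the standing assumptions of that paper, but without \eqref{eq:five}, it writes $\delta(T_3,\Delta_a)$ as a $4\times4$ determinant. Theorem~\ref{thm:double} extracts an integral square root of this determinant.

The idea of representing a self-dual Selmer complex by a skew matrix is due to Mazur and Rubin \cite{MR}, who build on Nekov\'a\v{r} \cite{Nek}; see also \cite{Pot,BKLPR}. We borrow their word ``organising''. What we need in addition is a matrix that records the restriction map at $p$. Selmer groups are viewed as intersections of Lagrangians in \cite{PR}, derived Lagrangian structures on Galois cohomology are studied in \cite{Pri}, and the quadratic space $H^1(G_p,T)$ for $n=1$ is the subject of \cite{BKNO}. Our classes $z_X$ are analogous to generators of Howard's stub modules \cite{Ho}. Pure spinors \cite{Ch} and the expansion of the Pfaffian of a sum \cite{St} are classical.

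\section{Selmer complexes and duality}\label{sec:selmer}

\subsection{Generalities on Selmer complexes}
\subsubsection{}
Let $X$ be a finitely generated $R$-module with a continuous $G$-action, and let $F=(F_v)_{v\mid p}$ be a family of $G_v$-submodules. Consider the complexes of continuous cochains
\[
C_G:=C^\bullet(G,X),\quad C_\Sigma:=\bigoplus_{v\in\Sigma}C^\bullet(G_v,X),\quad
C_+:=\bigoplus_{v\mid p}C^\bullet(G_v,F_v)\oplus\bigoplus_{v\in\Sigma,\,v\nmid p}C^\bullet(G_v/I_v,X^{I_v}).
\]
We omit the natural maps $C_G\to C_\Sigma\leftarrow C_+$ from the notation. The Selmer complex $C(X,F)$ is given by
\[
C(X,F)^i=C_G^i\oplus C_+^i\oplus C_\Sigma^{i-1},\qquad d(c,u,\lambda)=(dc,\,du,\,c-u-d\lambda).
\]
We write $H^i(X,F)$ for its cohomology. The subcomplex $u=0$ computes the compactly supported cohomology $H^i_c(X)$. For a morphism of complexes, $\fib$ denotes the cone shifted by $[-1]$.

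\subsubsection{}\label{sss:facts}
We use the following standard facts. If $X$ is free, then $C^\bullet(G,X)$ and $C^\bullet(G_v,X)$ are perfect and commute with derived change of the coefficient ring \cite[Proposition 1.6.5]{FK}. Their Euler characteristics are given by Tate's formulae. If $X$ is symplectic, cup product gives perfect pairings
\[
H^i(G_v,V)\times H^{2-i}(G_v,V^*(1))\to\FF,\qquad H^i_c(\overline X)\times H^{3-i}(G,\overline X)\to H^3_c(\FF(1))\simeq\FF,
\]
for any finite $\FF[G_v]$-module $V$. The last isomorphism sends $(0,0,\lambda)$ to $\sum_v\inv_v(\lambda_v)$. See \cite[Chapter 5]{Nek}.

\subsection{Isotropic local conditions}\label{ss:pairs}
By a \emph{pair} $(X,N)$ we mean a symplectic representation $X$ together with $G_v$-stable isotropic direct summands $N_v\subset X$ for $v\mid p$. We put
\[
U_v:=N_v^\perp/N_v,\qquad D:=C(X,N^\perp),\qquad Y:=\bigoplus_{v\mid p}C^\bullet(G_v,U_v),\qquad H:=H^1(Y),
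\]
\[
k:=\tfrac12\sum_{v\mid p}[K_v:\QQ_p]\rank U_v .
\]
Reducing $u$ modulo $N$ gives a surjection $\rho\colon D\to Y$ with kernel $C(X,N)$. The sum of the local Tate pairings is a bilinear form $(\,,)$ on $H$. It is \emph{symmetric}, because the pairing on $U_v$ is alternating and the classes have degree one. We consider three hypotheses.
\begin{itemize}
\item[\textbf{(H0)}] $H^0(G,\overline X)=0$.
\item[\textbf{(NA)}] $H^0(G_v,\overline U_v)=0$ for all $v\mid p$.
\item[\textbf{(Tam)}] $H^1(I_v,X)$ is free over $R$ for all $v\in\Sigma$ with $v\nmid p$.
\end{itemize}
A pair satisfying all three is called \emph{admissible}.

\begin{proposition}\label{prop:lag}
Let $(X,N)$ be admissible. Then $Y\simeq H[-1]$, the module $H$ is free of rank $2k$, and $(\,,)$ is perfect. Moreover, $\rho\colon D\to H[-1]$ is represented by a complex $P=[P^1\xrightarrow{d}P^2]$ of finite free modules and a map $\rho\colon P^1\to H$ with the following property. There is a bilinear form $\beta\colon P^1\times P^2\to R$ such that
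\begin{equation}\label{eq:emb}
P^1\longrightarrow \widetilde H:=H\perp\big(P^2\oplus (P^2)^*\big),\qquad x\longmapsto\big(\rho x,\,dx,\,\beta(x,\cdot)\big)
\end{equation}
is an isomorphism onto a Lagrangian. Here $P^2\oplus(P^2)^*$ has its hyperbolic symmetric form.
\end{proposition}

We prove this after some preparation on the level of cochains.

\subsubsection{Traces}
Put $D_{(1)}:=C(R(1),R(1))$ and $Y_{(1)}:=\bigoplus_{v\mid p}C^\bullet(G_v,R(1))$. Let $\rho_{(1)}\colon D_{(1)}\to Y_{(1)}$ be the projection to the components of $u$ above $p$.

\begin{lemma}\label{lem:trace}
There are $R$-linear maps $t\colon Y_{(1)}^2\to R$ and $\tau\colon D_{(1)}^3\to R$, compatible with change of $R$, such that $t=\sum_{v\mid p}\inv_v$ on cocycles and $\tau\circ d=t\circ\rho_{(1)}$.
\end{lemma}

\begin{proof}
It suffices to treat $R=\ZZ_p$: one then tensors with the finite rings $R/\fm^r$ and passes to the limit. A $\ZZ_p$-valued linear form on a submodule extends whenever the quotient $V$ is torsion-free, since $\mathrm{Ext}^1(V,\ZZ_p)$ is the Pontryagin dual of $\mathrm{Tor}_1(V,\QQ_p/\ZZ_p)=0$. This applies to cocycles inside cochains, and so $t$ exists.

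Let $(c,u,\lambda)$ be a $2$-cocycle of $D_{(1)}$. For $v\nmid p$ we have $\inv_v(c)=0$, as $H^2(G_v/I_v,\ZZ_p(1))=0$. Global reciprocity gives $\sum_{v\mid p}\inv_v(u)=\sum_{v\mid p}\inv_v(c)=0$. Hence $\tau\circ d=t\circ\rho_{(1)}$ defines $\tau$ on coboundaries. By class field theory,
\[
H^3(D_{(1)})=\coker\Big(H^2(G,\ZZ_p(1))\to\bigoplus_{v\in\Sigma,\,v\nmid p}H^2(G_v,\ZZ_p(1))\Big)=0 .
\]
So $\tau$ is defined on all $3$-cocycles, and it extends to $D^3_{(1)}$.
\end{proof}

For a $2$-cocycle $\lambda$ at $v\mid p$ we have $d(0,\lambda,0)=(0,0,-\lambda)$. Thus on $H^3_c(\FF(1))$ the map $-\tau$ is the isomorphism of \S\ref{sss:facts}.

\subsubsection{Products}
For $X$-valued cochains $c,c'$ of degrees $i,j$, put
\[
c\bullet c':=\tfrac12\big(c\cup c'-(-1)^{ij}c'\cup c\big).
\]
This product takes values in $R(1)$-valued cochains, and satisfies
\begin{equation}\label{eq:rules}
d(c\bullet c')=dc\bullet c'+(-1)^ic\bullet dc',\qquad c'\bullet c=-(-1)^{ij}c\bullet c'.
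\end{equation}
Cup product is graded commutative up to a homotopy that is natural in the group and in the coefficients \cite[\S3.4.5]{Nek}. Since the pairing on $X$ is alternating, $\bullet$ is naturally homotopic to $\cup$.

For $x=(c,u,\lambda)\in D^i$ and $y=(c',u',\lambda')\in D^j$, define
\[
x\bullet y:=\Big(c\bullet c',\ u\bullet u',\ \tfrac12\lambda\bullet(c'+u')+\tfrac{(-1)^i}{2}(c+u)\bullet\lambda'\Big)\in D_{(1)}^{i+j}.
\]
Both rules \eqref{eq:rules} persist. For the first, one uses the identity $2(c\bullet c'-u\bullet u')=(c-u)\bullet(c'+u')+(c+u)\bullet(c'-u')$. We also have $\rho_{(1)}(x\bullet y)=\rho x\bullet\rho y$.

The next lemma is a form of Poitou--Tate duality (cf.\ \cite[Theorem 6.3.4]{Nek}). We write $\overline D:=C(\overline X,\overline N{}^\perp)$.

\begin{lemma}\label{lem:PT}
Let $x$ be a $1$-cocycle of $C(\overline X,\overline N)$ such that $\tau(x\bullet y)=0$ for all $2$-cocycles $y$ of $\overline D$. Then $x$ is a coboundary.
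\end{lemma}

\begin{proof}
The cocycle $x\bullet y$ lies in $\ker\rho_{(1)}$, and $\tau$ kills the coboundaries of this complex. By naturality of the homotopy, we may replace $\bullet$ by $\cup$ in each component. Adding the coboundary $(0,0,\frac12d(\lambda\cup\lambda'))$, we find
\[
\tau(x\bullet y)=\tau\big(c\cup c',\ u\cup u',\ \lambda\cup c'-u\cup\lambda'\big).
\]

First take $y=(0,-d\lambda',\lambda')$, supported at one place $v$. Here $\lambda'$ is a $1$-cocycle with values in $\overline X$ if $v\nmid p$, and a lift of a $1$-cocycle with values in $\overline X/\overline N{}_v^\perp$ if $v\mid p$. We get $\inv_v(u\cup\lambda')=0$ for all such $\lambda'$. By local duality and the injectivity of inflation, $u$ is a coboundary. So we may assume that $u=0$.

Now $x$ defines a class in $H^1_c(\overline X)$ which is orthogonal to the image of $H^2(\overline D)$ in $H^2(G,\overline X)$. That image is the kernel of
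\[
H^2(G,\overline X)\longrightarrow\bigoplus_{v\mid p}H^2(G_v,\overline X/\overline N{}_v^\perp)\oplus\bigoplus_{v\in\Sigma,\,v\nmid p}H^2(G_v,\overline X).
\]
By duality, $x$ is cohomologous to some $(0,0,w)$ with $w_v\in H^0(G_v,\overline N_v)$ for $v\mid p$ and $w_v\in H^0(G_v,\overline X)$ for $v\nmid p$. This is the coboundary of $(0,-w,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lag}]
By (NA) and local duality, $Y\otimes^{\mathbf L}\FF$ has cohomology only in degree one, where it has dimension $2k$ and is self-dual. This gives the assertions about $H$.

For $v\nmid p$, the complex $C^\bullet(I_v,X)$ is represented by an endomorphism of a direct summand of $X$, compatibly with base change. By (Tam) the cokernel is free, so $X^{I_v}$ is free and commutes with base change. Therefore $D$ is perfect and $D\otimes^{\mathbf L}\FF\simeq\overline D$. By (H0) we have $H^0(\overline D)=0$. Also $H^3(\overline D)=0$, being a quotient of $H^3_c(\overline X)=H^0(G,\overline X)^*$. So $D$ has a minimal free model $P=[P^1\to P^2]$, with $dP^1\subset\fm P^2$. Complex conjugations have trace zero on $X$, so Tate's formulae give
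\[
\rank P^1-\rank P^2=\sum_{v\mid p}[K_v:\QQ_p]\big(\tfrac12\rank X-\rank N_v\big)=k .
\]

Lift the free module $H$ to a module of $1$-cocycles of $Y$. Its preimage under $\rho$ is a subcomplex quasi-isomorphic to $D$, and we choose the quasi-isomorphism $P\to D$ to land in it. This gives $\rho\colon P^1\to H$. Put $\beta(x,w):=\tau(x\bullet w)$. For $x,y\in P^1$, Lemma~\ref{lem:trace} and \eqref{eq:rules} give
\[
(\rho x,\rho y)=t\rho_{(1)}(x\bullet y)=\tau(dx\bullet y-x\bullet dy)=-\beta(y,dx)-\beta(x,dy).
\]
So the image of \eqref{eq:emb} is isotropic.

We have $\overline P{}^i=H^i(\overline D)$. An element in the kernel of the reduction of \eqref{eq:emb} gives a cocycle as in Lemma~\ref{lem:PT}, and is therefore zero. Thus \eqref{eq:emb} is a split injection. Finally, $\rank\widetilde H=2k+2\rank P^2=2\rank P^1$.
\end{proof}

\section{Pfaffians and modules of leading terms}\label{sec:pf}

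In this section $R$ may be any Noetherian local ring in which $2$ is invertible, for instance a field. Two-term complexes sit in degrees $1$ and $2$.

\subsection{The setup}
\subsubsection{}
Let $C\simeq[R^{m+r}\xrightarrow{d}R^m]$. If $r=0$, the module of leading terms is $\delta(C)=R\cdot\det d$, the Fitting ideal of $H^2(C)$. If $r=1$, it is the submodule of $H^1(C)$ generated by the vector of signed maximal minors of $d$. These are the modules of \cite[\S5.2]{BS} and \cite[\S4.2]{BRS}, where for $r=1$ they are viewed in the bidual of $H^1(C)$. We write $\delta(X,F):=\delta(C(X,F))$.

\subsubsection{}
Let $H$ be a free module of rank $2k$ with a perfect symmetric form. A \emph{hyperbolic basis} is a basis $e_1,\dots,e_k,f_1,\dots,f_k$ with $(e_i,e_j)=(f_i,f_j)=0$ and $(e_i,f_j)=\delta_{ij}$. As $2$ is invertible, any basis $(e_i)$ of a Lagrangian extends to a hyperbolic basis.

\begin{definition}
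Fix a hyperbolic basis of $H$. To an alternating matrix
\[
A=\begin{pmatrix}\sa&-\sbb^t\\ \sbb&\scc\end{pmatrix}
\]
with diagonal blocks of sizes $m$ and $k$, we attach the complex $D_A:=[R^m\oplus R^k\xrightarrow{(\sa,\,-\sbb^t)}R^m]$ and the morphism
\[
\rho_A\colon D_A\to H[-1],\qquad \rho_A(x,y)=\sum_i(\sbb x+\scc y)_i\,e_i+\sum_iy_if_i .
\]
We say that $A$ \emph{organises} a morphism $\rho\colon D\to H[-1]$ if some isomorphism $D_A\simeq D$ in the derived category carries $\rho_A$ to $\rho$. \hfill$\blacksquare$
\end{definition}

\begin{proposition}\label{prop:exist}
Suppose that $(P,\rho,\beta)$ is such that \eqref{eq:emb} is an isomorphism onto a Lagrangian. Then $H$ has a hyperbolic basis, and for every such basis some matrix organises $\rho\colon P\to H[-1]$.
\end{proposition}

\begin{proof}
The module $\widetilde H$ contains a Lagrangian, so it is hyperbolic. By Witt cancellation, so is $H$.

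Suppose first that $P^2=0$, so that $P^1$ is a Lagrangian $\Lambda\subset H$. Write elements of $H$ as $\sum\alpha_ie_i+y_if_i$. Choose $J\subset\{1,\dots,k\}$ such that the linear forms $(y_i)_{i\notin J}$ on $\overline\Lambda$ are a basis of the span of all the $y_i$ on $\overline\Lambda$. We claim that $w:=(\alpha_J,y_{J^c})$ is an isomorphism $\Lambda\to R^k$. Indeed, a vector of $\overline\Lambda$ with $w=0$ has the form $\sum_{i\notin J}\alpha_ie_i$. It is orthogonal to $\overline\Lambda$, so $\sum_{i\notin J}\alpha_iy_i=0$ on $\overline\Lambda$, and hence it is zero.

On $\Lambda$ the remaining coordinates are therefore $(y_J,\alpha_{J^c})=Bw$ for some matrix $B$. Isotropy says that $w^tBw=0$, so $B$ is alternating. Consider the matrix
\[
A=\begin{pmatrix}B_{JJ}&-1&B_{JJ^c}\\ 1&0&0\\ B_{J^cJ}&0&B_{J^cJ^c}\end{pmatrix}
\]
in the variables $(x,y_J,y_{J^c})$, with $m=|J|$. The differential of $D_A$ is onto, and $\rho_A$ maps its kernel isomorphically onto $\Lambda$. So $A$ organises $\Lambda[-1]\to H[-1]$.

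In general, extend $(e_i)$ by a basis of $P^2$ and $(f_i)$ by the dual basis. The case just treated gives a matrix $\widetilde A$ for the Lagrangian $P^1\subset\widetilde H$, with blocks of sizes $m_0$ and $\rank P^2+k$. Let $A$ be the same matrix, with the indices belonging to $P^2$ moved into the first block. Then $D_A^1=D^1_{\widetilde A}$ contains $P^1$, and $D_A^2=R^{m_0}\oplus P^2$. This exhibits $P$ as a subcomplex of $D_A$ with acyclic quotient $[D^1_A/P^1\xrightarrow{\sim}R^{m_0}]$, and $\rho_A$ restricts to $\rho$.
\end{proof}

\subsection{Square roots of modules of leading terms}
\subsubsection{}
Let $B$ be an alternating matrix of size $l$. In the exterior algebra on $\xi_1,\dots,\xi_l$, put
\[
\omega_B:=\sum_{i<j}B_{ij}\xi_i\xi_j,\qquad \exp\omega_B:=\prod_{i<j}(1+B_{ij}\xi_i\xi_j).
\]
The coefficient of $\xi_1\cdots\xi_l$ in $\exp\omega_B$ is the Pfaffian $\Pf(B)$. It is $0$ for odd $l$ and $1$ for $l=0$, and $\Pf(B)^2=\det B$.

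Define $z(B)\in R^l$ by requiring that $\sum\phi_iz(B)_i$ be the top coefficient of $(\exp\omega_B)\phi$, for every $\phi=\sum\phi_i\xi_i$. Its entries are the signed principal Pfaffians of size $l-1$. Contraction with a vector $v\in R^l$ satisfies
\begin{equation}\label{eq:contract}
\iota_v\exp\omega_B=-(\exp\omega_B)\sum_i(Bv)_i\xi_i .
\end{equation}
The left side has no term of top degree. It follows that $Bz(B)=0$.

\subsubsection{}
Suppose that $A$ organises $\rho\colon D\to H[-1]$. For $I\subset\{1,\dots,k\}$, let $A_I$ be the principal submatrix on the first $m$ indices and the indices $m+i$ with $i\in I$. Put
\[
s_I:=\Pf(A_I),\qquad z_I:=z(A_I),
\]
where $z_I$ is extended by zero to a vector of $R^{m+k}$. Thus $s_I=0$ if $m+|I|$ is odd, and $z_I=0$ if it is even. Let $L_I\subset H$ be the Lagrangian spanned by the $f_i$ with $i\in I$ and the $e_i$ with $i\notin I$. The complex $C_I:=\fib(D\to(H/L_I)[-1])$ is the Selmer complex for the local condition $L_I$. From now on we write $\theta_i$ for $\xi_{m+i}$, and $\xi$ for the product $\xi_1\cdots\xi_m$.

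\begin{proposition}\label{prop:sqrt}
With this notation:
\begin{itemize}
\item[i)] The complex $C_I$ is represented by $A_I$. In particular $\delta(C_I)=Rs_I^2$, we have $z_I\in H^1(C_I)\subset H^1(D)$, and $m+|I|\equiv\dim H^1(C_I\otimes^{\mathbf L}\kappa)\pmod 2$ for every homomorphism from $R$ to a field $\kappa$.
\item[ii)] $\rho(z_\emptyset)=-\sum_is_{\{i\}}e_i$.
\item[iii)] If $k=1$ and $m$ is odd, then $\delta(D)=R\cdot s_{\{1\}}z_\emptyset$.
\item[iv)] Let $R$ be a normal domain, and let $C$ be represented by an alternating matrix $B$. Then $z(B)\neq0$ if and only if $H^1(C)$ has rank one, and in that case
\[
\Char\big(H^1(C)/Rz(B)\big)^2=\Char\big(H^2(C)_\tor\big).
\]
\item[v)] If $R$ is a normal domain, the vector $(s_I)_I$ is independent of the choice of $A$ up to one common unit.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The differential of $C_I$ sends $(x,y)$ to $\sa x-\sbb^ty$, $(\sbb x+\scc y)_I$ and $y_{I^c}$. Cancelling the variables $y_{I^c}$ leaves $A_I$. The congruence holds because alternating matrices over a field have even rank.

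(ii) We have $\omega_{A_{\{i\}}}=\omega_{\sa}-\phi\theta_i$ with $\phi=\sum_j\sbb_{ij}\xi_j$. Taking top coefficients gives $s_{\{i\}}=-(\sbb z_\emptyset)_i$.

(iii) The module $\delta(D)$ is generated by the last column $w$ of the adjugate of $A$. If $\epsilon$ is the last basis vector, then $Aw=s_{\{1\}}^2\epsilon$, while $Az_\emptyset=-s_{\{1\}}\epsilon$ by (ii). For the generic alternating matrix, which has non-zero determinant, this forces $w=-s_{\{1\}}z_\emptyset$. This polynomial identity then holds for every $A$.

(iv) Let $l$ be the size of $B$. The rank of $B$ is the largest size of a non-zero principal Pfaffian, which gives the first claim. For the second, localise at a prime of height one with uniformiser $\pi$. We have $z(g^tBg)=\det(g)g^{-1}z(B)$ for invertible $g$. So we may assume that $B$ is the sum of blocks $\pi^{a_i}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and one zero block of size one. Both sides then have valuation $2\sum a_i$.

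(v) By (i), the ideals $Rs_I^2$ do not depend on $A$. So we may assume that some $s_I$ is non-zero. Let $Q$ be the field of fractions. Then $C_I\otimes Q$ is acyclic, and $\Lambda:=\rho(H^1(D))\otimes Q$ has dimension $k$. It is isotropic because $A$ is alternating. Let $v=(x,y)$ be a cocycle of $D_A$, with $\rho_A(v)=\sum\alpha_ie_i+y_if_i$. The terms of \eqref{eq:contract} divisible by $\xi$ give
\[
\Big(\sum_i\alpha_i\theta_i+\iota_y\Big)\sum_Is_I\theta_I=0 .
\]
So $\sum s_I\theta_I$ is killed by the Clifford action of the Lagrangian $\Lambda$. The spinors with this property form a line \cite[Chapter III]{Ch}. Hence $(s_I)_I$ is determined up to a scalar in $Q^\times$ whose square is a unit, and normality finishes the proof.
\end{proof}

\subsection{Gluing}
Let $A$ and $A'$ organise $\rho\colon D\to H[-1]$ and $\rho'\colon D'\to H[-1]$, for the same hyperbolic basis. Objects attached to $A'$ carry a prime. Put
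\[
A\ominus A':=\begin{pmatrix}\sa&0&-\sbb^t\\ 0&-\sa'&\sbb'^{\,t}\\ \sbb&-\sbb'&\scc-\scc'\end{pmatrix},\qquad
\langle s,s'\rangle:=\sum_{I}(-1)^{\|I\|}s_Is'_{I^c}.
\]

\begin{proposition}\label{prop:glue}
The complex $C:=\fib(\rho-\rho'\colon D\oplus D'\to H[-1])$ is represented by the alternating matrix $A\ominus A'$. We have $\Pf(A\ominus A')=\pm\langle s,s'\rangle$ and, in $H^1(C)\subset H^1(D)\oplus H^1(D')$,
\begin{equation}\label{eq:class}
z(A\ominus A')=\Big(\pm\sum_I(-1)^{\|I\|}s'_{I^c}\,z_I,\ \ \pm\sum_I(-1)^{\|I\|}s_I\,z'_{I^c}\Big).
\end{equation}
The three signs depend only on $m$, $m'$ and $k$.
\end{proposition}

\begin{proof}
The differential of $C$ sends $(x,y,x',y')$ to
\[
\big(\sa x-\sbb^ty,\quad \sa'x'-\sbb'^{\,t}y',\quad \sbb x+\scc y-\sbb'x'-\scc'y',\quad y-y'\big).
\]
Cancel $y'$ against the last component and change the sign of the second. What remains is $A\ominus A'$.

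The form of this matrix is $\omega_A-\omega_{A'}$, where the two summands share the variables $\theta_i$ and no others. Its exponential is $\exp(\omega_A)\exp(-\omega_{A'})$. The coefficient of $\xi\theta_I$ in the first factor is $s_I$. The coefficient of $\xi'\theta_{I^c}$ in the second is $(-1)^{(m'+k-|I|)/2}s'_{I^c}$. Moreover,
\[
\xi\,\theta_I\,\xi'\,\theta_{I^c}=(-1)^{m'|I|+\|I\|+|I|(|I|+1)/2}\ \xi\,\xi'\,\theta_1\cdots\theta_k .
\]
Only sets $I$ of one parity contribute. When $|I|$ grows by $2$, the integer
\[
m'|I|+\tfrac12|I|(|I|+1)+\tfrac12(m'+k-|I|)
\]
grows by $2m'+2|I|+2$. Its parity is therefore constant, which proves the formula for the Pfaffian.

For the first component of \eqref{eq:class}, let $\phi$ be a linear form in the variables of $A$. Repeat the computation with $(\exp\omega_A)\phi$ in place of $\exp\omega_A$; its coefficient of $\xi\theta_I$ is $\phi(z_I)$. For the second component, let $\phi$ be a linear form in the variables of $A'$. Use $\exp(-\omega_{A'})\phi$, whose coefficient of $\xi'\theta_{I^c}$ is $(-1)^{(m'+k-|I|-1)/2}\phi(z'_{I^c})$.
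\end{proof}

\begin{remark}
Let $k\geq1$, let $m+m'+k$ be even, and let $A$, $A'$ be generic. The $2^{k-1}$ non-zero polynomials $s_I$ are linearly independent, because rescaling row and column $m+i$ rescales $s_I$ exactly when $i\in I$. The same holds for the $s'_I$. So $\Pf(A\ominus A')$ is not a sum of fewer than $2^{k-1}$ products of a polynomial in $A$ by a polynomial in $A'$. In this sense a pure product formula is special to $k\leq1$. We do not claim that every pair of matrices arises from automorphic forms. \hfill$\blacksquare$
\end{remark}

\section{Factorisation of algebraic $p$-adic $L$-functions}\label{sec:main}

\subsection{Crossing any number of walls}\label{ss:any}
Let $(X,N)$ and $(X',N')$ be pairs, and suppose given $G_v$-equivariant isometries $U_v\simeq U'_v$ for $v\mid p$. We use them to identify $Y$ with $Y'$ and $H$ with $H'$. The fibre products
\[
F_v:=N_v^\perp\times_{U_v}N_v'^{\,\perp}\subset X\oplus X'
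\]
form a local condition on $X\oplus X'$.

\begin{theorem}\label{thm:main}
Assume that both pairs are admissible. Then $H$ has a hyperbolic basis, and for each such basis there are matrices $A$ and $A'$ organising $C(X,N^\perp)\to H[-1]$ and $C(X',N'^\perp)\to H[-1]$. For any such matrices:
\begin{itemize}
\item[i)] the Selmer complex $C(X\oplus X',F)$ is represented by $A\ominus A'$;
\item[ii)] $\delta(X\oplus X',F)=R\cdot\langle s,s'\rangle^2$;
\item[iii)] the class $z(A\ominus A')\in H^1(X\oplus X',F)$ is given by \eqref{eq:class}.
\end{itemize}
\end{theorem}

\begin{proof}
Existence follows from Propositions~\ref{prop:lag} and~\ref{prop:exist}. By the definition of $F$, we have an exact sequence of complexes
\begin{equation}\label{eq:MV}
0\longrightarrow C(X\oplus X',F)\longrightarrow D\oplus D'\xrightarrow{\ \rho-\rho'\ }Y\longrightarrow0 .
\end{equation}
Now apply Proposition~\ref{prop:glue}.
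\end{proof}

An organising matrix of an admissible pair remains one after change of the coefficient ring. So the theorem specialises to every point of a family. Also, if $(X,N)$ and the hyperbolic basis are defined over a smaller ring, then $A$ may be chosen over that ring.

\subsubsection{The regions}
We return to $T_3=T\oplus M$. For $v\mid p$, choose $G_v$-stable isotropic direct summands $N_v^\circ\subset N_v\subset T$. Let $E_{ij}\in\End(W)$ be the matrix units for a basis whose first vector spans $W_v^+$, and put $h:=E_{11}-E_{22}$. Define
\begin{align*}
F_v&:=N_v^{\circ\perp}E_{12}\ \oplus\ N_v^\perp E_{11}\ \oplus\ N_vE_{22}\ \oplus\ N_v^\circ E_{21}\ \subset T_3,\\
N'_v&:=N_v^{\circ\perp}E_{12}\ \oplus\ N_vh\ \oplus\ N_v^\circ E_{21}\ \subset M .
\end{align*}
These are $G_v$-stable, because $G_v$ acts on $W$ by upper triangular matrices. The choice $N^\circ=N=0$ gives $F_v=T\otimes W_v^+\otimes W^*$ and $k=n[K:\QQ]$. It requires no ordinarity of $T$.

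If $K=\QQ$, $n=2$ and $T$ has a $G_p$-stable self-dual flag $T=\sF^0\supset\dots\supset\sF^4=0$, we obtain the six regions of \cite{LZ}; compare \cite[Definition 3.1]{BRS}.
\[
\begin{array}{c|cccccc}
 &\Delta_a&\Delta_b&\Delta_c&\Delta_d&\Delta_e&\Delta_f\\ \hline
N^\circ&0&0&0&\sF^3&\sF^3&\sF^2\\
N&0&\sF^3&\sF^2&\sF^3&\sF^2&\sF^2\\
k&2&1&0&1&0&0
\end{array}
\]

\begin{corollary}\label{cor:regions}
The condition $F$ is the fibre product attached to the pairs $(T,N)$ and $(M,N')$. If $T_3$ satisfies {\rm(H0)} and {\rm(Tam)}, and $(T,N)$ satisfies {\rm(NA)}, then Theorem~\ref{thm:main} applies. In particular, \eqref{eq:general} holds.
\end{corollary}

\begin{proof}
The form $\frac12\mathrm{tr}(xy)$ on $\ad^0W$ makes $M$ symplectic, and
\[
N_v'^{\,\perp}=N_v^{\circ\perp}E_{12}\oplus N_v^\perp h\oplus N_v^\circ E_{21}.
\]
The vector $h$ has norm one and is fixed by $G_v$ modulo $E_{12}$. So $x\mapsto xh$ is an equivariant isometry $U_v\simeq U'_v$. For $x,x'\in T$, the element $x\cdot1+x'h=(x+x')E_{11}+(x-x')E_{22}$ lies in $F_v$ if and only if $x,x'\in N_v^\perp$ and $x\equiv x'$ modulo $N_v$. This proves the first claim, and the rest follows.
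\end{proof}

\subsection{Wall-crossing: (d) to (e)}\label{ss:single}
In this subsection and the next we take $K=\QQ$ and $n=2$. We assume that $T$ has a flag $\sF^\bullet$ as above, that no graded piece of $\overline T$ is the trivial character of $G_p$, and that $T_3$ satisfies (H0) and (Tam). Condition (H0) holds if $\overline T$ is irreducible, since $\ad^0\overline W$ has dimension three. So this covers the setting of \cite[\S5]{BRS}.

\subsubsection{}
By self-duality, no graded piece of $\overline T$ is cyclotomic either. Hence each $\sF^i/\sF^j$ has local cohomology only in degree one, where it is free of rank $j-i$. The module $H^+:=H^1(G_p,\sF^2)$ is a Lagrangian of $H=H^1(G_p,T)$. Choose a hyperbolic basis such that $e_1$ spans $H^1(G_p,\sF^3)$ and $e_1,e_2$ span $H^+$. Let $\Log'$ and $\Log_c$ be the coordinates along $e_1$ and $e_2$. The second factors through $H^1(G_p,\sF^2/\sF^3)$, and agrees up to a unit with the map of the same name in \cite{BRS}.

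For $X\in\{T,M\}$, choose an organising matrix $A(X)$ for region (a). The associated complexes $C_\emptyset$ are $C(T,\sF^2)$ and $C(M,\Delta_c)$. We denote their $H^1$ by $\Sel(X)$, and put
\[
\epsilon(X):=(-1)^{\dim H^1(C_\emptyset\otimes^{\mathbf L}\FF)}=(-1)^m,\qquad z_X:=-z_\emptyset(X)\in\Sel(X).
\]
If $R$ is a domain, then $\epsilon(X)=(-1)^{\rank\Sel(X)}$. Omitting $\rho$ from the notation, Proposition~\ref{prop:sqrt}(ii) reads
\begin{equation}\label{eq:logs}
\Log'(z_X)=s_{\{1\}}(X),\qquad \Log_c(z_X)=s_{\{2\}}(X).
\end{equation}

\subsubsection{}\label{sss:delete}
The submodule $H^1(G_p,\sF^1)=e_1^\perp$ is cut out by $y_1=0$, and $H^1(G_p,\sF^1/\sF^3)=e_1^\perp/Re_1$ has the hyperbolic basis $e_2,f_2$. Therefore the submatrices $A(T)_{\{2\}}$ and $A(M)_{\{2\}}$ organise the maps from $C(T,\sF^1)$ and $C(M,\Delta_b)$ to $H^1(G_p,\sF^1/\sF^3)[-1]$. Choose also an organising matrix for $C(M,\Delta_d)$, and let $z_{M,e}\in H^1(M,\Delta_e)$ be its class $z_\emptyset$.

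\begin{theorem}\label{thm:single}
If $\epsilon(T)=-1$, then
\[
\delta(T_3,\Delta_d)=\delta(M,\Delta_e)\cdot\Log_c(z_T)^2=\delta(M,\Delta_e)\cdot\Log_c\delta(T,\sF^1).
\]
If $\epsilon(T)=+1$, then $\delta(T_3,\Delta_d)=\delta(T,\sF^2)\cdot\Log_c(z_{M,e})^2$.
\end{theorem}

\begin{proof}
For $k=1$ we have $\langle s,s'\rangle=s_\emptyset s'_{\{1\}}-s_{\{1\}}s'_\emptyset$. The first term vanishes if $\epsilon(T)=-1$, and the second if $\epsilon(T)=+1$. Conclude by Corollary~\ref{cor:regions} and Proposition~\ref{prop:sqrt}(i)--(iii).
\end{proof}

This contains \cite[Theorem 5.1]{BRS}: by the second formula, the hypotheses $\delta(T_3,\Delta_d)\neq0=\delta(T,\sF^2)$ made there force $\epsilon(T)=-1$.

\subsection{Double wall-crossing: (a) to (c)}

\begin{theorem}\label{thm:double}
In the setting of \S\ref{ss:single}, and over any ring $R$ as in \S\ref{ss:setting}, the following hold.
\begin{itemize}
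\item[i)] If $\epsilon(T)=\epsilon(M)=-1$, then $\delta(T,\sF^1)=R\cdot\Log_c(z_T)z_T$, $\ \delta(M,\Delta_b)=R\cdot\Log_c(z_M)z_M$, and
\[
\delta(T_3,\Delta_a)=R\cdot\big(\Log'(z_T)\Log_c(z_M)-\Log_c(z_T)\Log'(z_M)\big)^2 .
\]
For the intermediate region, the class of Theorem~\ref{thm:main}{\rm(iii)} in $H^1(T_3,\Delta_b)$ is
\[
\pm\big(\Log_c(z_M)\,z_T+\Log_c(z_T)\,z_M\big).
\]
\item[ii)] If $\epsilon(T)=\epsilon(M)=+1$, then
\[
\delta(T_3,\Delta_a)=R\cdot\big(s_\emptyset(T)\,s_{\{1,2\}}(M)-s_{\{1,2\}}(T)\,s_\emptyset(M)\big)^2 .
\]
Here the elements $s_\emptyset(X)^2$ generate $\delta(T,\sF^2)$ and $\delta(M,\Delta_c)$. The elements $s_{\{1,2\}}(X)^2$ generate the corresponding ideals for the local condition $Rf_1+Rf_2$.
\item[iii)] If $\epsilon(T)\neq\epsilon(M)$, then $\delta(T_3,\Delta_a)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:regions}, the ideal $\delta(T_3,\Delta_a)$ is generated by the square of
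\[
s_\emptyset(T)s_{\{1,2\}}(M)-s_{\{1\}}(T)s_{\{2\}}(M)+s_{\{2\}}(T)s_{\{1\}}(M)-s_{\{1,2\}}(T)s_\emptyset(M).
\]
We have $s_I(X)=0$ unless $(-1)^{|I|}=\epsilon(X)$. With \eqref{eq:logs}, this gives the three formulae for $\delta(T_3,\Delta_a)$. The descriptions of the other modules follow from Proposition~\ref{prop:sqrt}(i), (iii) and \S\ref{sss:delete}.

For region (b), formula \eqref{eq:class} gives $(\pm\Log_c(z_M)z_T,\pm\Log_c(z_T)z_M)$. The two signs agree, because they depend only on the sizes of the matrices, and the class is killed by $\rho-\rho'$ when the matrices are generic.
\end{proof}

\begin{corollary}\label{cor:char}
Suppose in addition that $R$ is a normal domain.
\begin{itemize}
\item[i)] Let $\epsilon(T)=\epsilon(M)=-1$. Then $\delta(T_3,\Delta_a)\neq0$ if and only if both Selmer groups have rank one and $Z:=\coker(\Sel(T)\oplus\Sel(M)\to H^+)$ is torsion. In that case
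\[
\Char H^2(T_3,\Delta_a)=\Char\big(H^2(T,\sF^2)_\tor\big)\cdot\Char\big(H^2(M,\Delta_c)_\tor\big)\cdot\Char(Z)^2 .
\]
\item[ii)] The first four hypotheses in \eqref{eq:five} imply \eqref{eq:BRS}.
\end{itemize}
\end{corollary}

Here and below, products of divisorial ideals are understood up to reflexive hull.

\begin{proof}
Part (i) follows from Theorem~\ref{thm:double}(i) and Proposition~\ref{prop:sqrt}(iv), on localising at primes of height one.

For (ii), the two vanishing hypotheses say that each $\Sel(X)$ has positive rank. The two non-vanishing hypotheses say that the larger modules $H^1(T,\sF^1)$ and $H^1(M,\Delta_b)$ have rank one. So $\epsilon(X)=-1$, and $\Log_c(z_X)\neq0$ by Theorem~\ref{thm:double}(i). By its definition in \cite[\S5.2]{BRS}, we have $S(M,\upi)=(c_M/d_M-c_T/d_T)^2$, where $c_Xe_1+d_Xe_2$ spans the image of $\Sel(X)$ over the field of fractions. Since $c_X/d_X=\Log'(z_X)/\Log_c(z_X)$, formula \eqref{eq:reg} becomes
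\begin{equation}\label{eq:shape}
\delta(T_3,\Delta_a)=R\cdot S(M,\upi)\,\Log_c(z_M)^2\,\Log_c(z_T)^2,
\end{equation}
which is \eqref{eq:BRS}.
\end{proof}

\begin{remark}
The proof of \eqref{eq:BRS} in \cite{BRS} uses Lemma 5.26 there, which asserts that $\mathrm{Ext}^1(V,R)=0$ for every finitely generated torsion-free module $V$ over a regular local ring. This fails for the maximal ideal in dimension two. The argument above does not use it, and confirms \eqref{eq:BRS}.

The analytic Conjecture 2.10 of op.\ cit.\ involves the square of the logarithm of a conjectural class for $M$. Formula \eqref{eq:shape} has exactly that shape, with $z_M$ as the class. \hfill$\blacksquare$
\end{remark}

\subsection{Removing the residual hypotheses}
Let $R$ be a normal domain with field of fractions $Q$; a subscript $Q$ denotes $-\otimes_RQ$. For pairs that are not admissible, Selmer complexes need not be perfect, so we first extend the definition of $\delta$.

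Let $C$ be a complex with bounded, finitely generated cohomology. Let $\det_R^{-1}C\subset\det^{-1}_QC_Q$ be the reflexive lattice whose localisation at each prime $\mathfrak p$ of height one is the inverse determinant \cite{KM} of $C_{\mathfrak p}$. If $C_Q$ has cohomology only in degree one, of dimension $r$, put
\[
\delta(C):={\det}_R^{-1}C=\prod_i\Char\big(H^i(C)_\tor\big)^{(-1)^i}\cdot\Big({\bigwedge}^rH^1(C)\Big)^{**}\ \subset\ {\bigwedge}^rH^1(C_Q).
\]
Otherwise put $\delta(C):=0$. This agrees with the earlier definition; cf.\ \cite[Theorem 4.3]{BRS}. Given a hyperbolic basis of $H_Q$, let $\pi_I\colon\bigwedge^kH^1(D_Q)\to Q$ be the determinant of the $k$ coordinates of $\rho$ that cut out $L_I$.

\begin{theorem}\label{thm:normal}
Let $R$ be a normal domain, and let $(X,N)$, $(X',N')$ and $F$ be as at the start of \S\ref{ss:any}. Assume only that $H^0(G,X\oplus X')=0$.
\begin{itemize}
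\item[i)] If $H^0(G_v,U_v)\neq0$ for some $v\mid p$, then $\delta(X\oplus X',F)=0$.
\item[ii)] Otherwise $H_Q$ has a hyperbolic basis, and for each such basis there are matrices $A$ and $A'$ over $Q$ organising $D_Q\to H_Q[-1]$ and $D'_Q\to H_Q[-1]$. There is a divisorial fractional ideal $\mathfrak a$, attached to $(X,N)$ and $A$ alone, such that
\[
\pi_I\big(\delta(X,N^\perp)\big)=\mathfrak a\cdot s_I^2\qquad\text{for all }I.
\]
With the corresponding ideal $\mathfrak a'$, we have
\[
\delta(X\oplus X',F)=\mathfrak a\,\mathfrak a'\cdot\langle s,s'\rangle^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $C:=C(X\oplus X',F)$. The duality theorems of \S\ref{sss:facts} also hold for the cohomology of free $R$-modules tensored with $Q$; this is \cite[Theorems 5.2.6 and 5.4.5]{Nek} at the generic point. Hence $C_Q$, $D_Q$ and $D'_Q$ have cohomology only in degrees $1$ and $2$. The Euler characteristics of $D_Q$, $D'_Q$ and $Y_Q$ are $-k$, $-k$ and $-2k$, so that of $C_Q$ is zero by \eqref{eq:MV}.

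In case (i), the sequence \eqref{eq:MV} embeds $H^0(Y_Q)\neq0$ in $H^1(C_Q)$. So $H^2(C_Q)\neq0$ and $\delta(C)=0$.

In case (ii), the proofs of Lemma~\ref{lem:PT} and Proposition~\ref{prop:lag} apply to the complexes tensored with $Q$, with $Q$ in the roles of both $R$ and $\FF$. Hypothesis (Tam) is not needed, since it served only for perfectness and for base change to the residue field. Proposition~\ref{prop:exist} now provides the basis and the matrices.

The standard bases of $D_A\simeq D_Q$ give a generator $\nu$ of $\det_Q^{-1}D_Q$. Define $\mathfrak a$ by $\det_R^{-1}D=\mathfrak a\nu$. If $H^2(D_Q)=0$, then $\pi_I(\nu)$ is, up to sign, the determinant of the differential of $C_I$, which is $\pm\det A_I=\pm s_I^2$. If $H^2(D_Q)\neq0$, then $\delta(D)=0$, and every $s_I$ vanishes because $H^2(C_I)$ surjects onto $H^2(D_Q)$. This proves the first formula.

Next let $\mathfrak p$ be a prime of height one. By local duality over $R_{\mathfrak p}$, the modules $H^1(Y_{\mathfrak p})_\tor$ and $H^2(Y_{\mathfrak p})$ have the same length, and the form on $H^1(Y_{\mathfrak p})$ modulo torsion is perfect. A hyperbolic basis has Gram determinant $\pm1$. It follows that $\det_R^{-1}Y$ is generated by $e_1\wedge\dots\wedge e_k\wedge f_1\wedge\dots\wedge f_k$.

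By \eqref{eq:MV} and the multiplicativity of determinants, $\det_R^{-1}C$ is therefore $\mathfrak a\mathfrak a'$ times the standard generator for the complex $\fib(\rho_A-\rho_{A'})$. If $C_Q$ is acyclic, this generator corresponds to the determinant of the differential. By Proposition~\ref{prop:glue} and its proof, that determinant is $\pm\langle s,s'\rangle^2$. If $C_Q$ is not acyclic, both sides vanish.
\end{proof}

By the first assertion of Corollary~\ref{cor:regions}, Theorem~\ref{thm:normal} applies to $T_3$ in every region as soon as $H^0(G,T_3)=0$. This holds, for example, if $T_Q$ is irreducible and $n\geq2$.

\section{Endoscopic cases}\label{sec:endo}

\subsection{Several summands}
Let $(X_j,N_j)$, for $1\le j\le r$, be admissible pairs, and let $(X,N)$ be their orthogonal sum. Choose a hyperbolic basis and an organising matrix for each of them. Concatenate the bases, so that a subset $I\subset\{1,\dots,k\}$ corresponds to a tuple $(I_1,\dots,I_r)$. The local condition below need not be a fibre product.

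\begin{theorem}\label{thm:several}
For $v\mid p$, let $F_v\subset X$ be a $G_v$-stable Lagrangian containing $N_v$, such that $H^0(G_v,\overline N{}_v^\perp/\overline F_v)=0$. There are elements $\gamma_I\in R$, depending only on the local data $F_v/N_v\subset U_v$ and on the basis, such that
\[
\delta(X,F)=R\cdot\Big(\sum_I\gamma_I\prod_{j=1}^rs_{I_j}(X_j)\Big)^2 .
\]
\end{theorem}

\begin{proof}
The modules $F_v/N_v$ and $N_v^\perp/F_v$ are Tate dual to each other, and neither has residual invariants. So both have cohomology only in degree one, where it is free. Hence $L:=\bigoplus_vH^1(G_v,F_v/N_v)$ is a Lagrangian of $H$, and
\[
C(X,F)\simeq\fib\big(D\oplus L[-1]\to H[-1]\big).
\]
The block sum of the chosen matrices, with its indices reordered, organises $D\to H[-1]$. Its Pfaffians are $s_I=\pm\prod_js_{I_j}(X_j)$. The sign comes from moving the monomials $\theta_{I_j}$ past other variables. It is independent of $I$, because only one parity of each $|I_j|$ contributes. By Proposition~\ref{prop:exist}, some matrix $A'$ organises $L[-1]\to H[-1]$. Proposition~\ref{prop:glue} gives the formula with $\gamma_I=(-1)^{\|I\|}s'_{I^c}$.
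\end{proof}

\subsection{Yoshida lifts}
In the setting of \S\ref{ss:single}, suppose that $T=T_{(1)}\perp T_{(2)}$ is a sum of two representations of rank two, and that $\sF^2=T_{(1)}^+\oplus T_{(2)}^+$ with $\sF^3=T_{(1)}^+\subset T_{(1)}$ and $T_{(2)}^+\subset T_{(2)}$. Write $M=M_{(1)}\perp M_{(2)}$ accordingly. Choose $e_i\in H^1(G_p,T_{(i)}^+)$ and $f_i\in H^1(G_p,T_{(i)})$, and take block sums as organising matrices.

Suppose that $T_{(1)}$ and $M_{(2)}$ have even parity, and that $T_{(2)}$ and $M_{(1)}$ have odd parity. These are the parities predicted by the root numbers in \cite[\S6.1]{BRS}. Then
\[
z_T=\pm s_\emptyset(T_{(1)})\,z_\emptyset(T_{(2)}),\qquad z_M=\pm s_\emptyset(M_{(2)})\,z_\emptyset(M_{(1)}).
\]
So $\Log'(z_T)=0=\Log_c(z_M)$, and the determinant in \eqref{eq:reg} has a single term:
\[
\delta(T_3,\Delta_a)=R\cdot s_\emptyset(T_{(1)})^2\cdot\Log_c\big(z_\emptyset(T_{(2)})\big)^2\cdot\Log'\big(z_\emptyset(M_{(1)})\big)^2\cdot s_\emptyset(M_{(2)})^2 .
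\]
By Proposition~\ref{prop:sqrt}(i)--(iii), these are the four factors of \cite[Theorem 6.16]{BRS}. The vanishing of $\Log_c(z_M)$ is the reason why $S(M,\upi)$ is undefined here. The generic and the Yoshida formulae of op.\ cit.\ are thus two cases of the same regulator.

\end{document}
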